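# Flat summands of polar zonoids, and non-smooth examples in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all lower-dimensional Minkowski summands of polars of zonoids in $\mathbb R^n$, $n\ge3$: they are exactly the summands of $(n-1)$-dimensional Euclidean balls. Each of them is also a summand of a zonoid whose polar is a zonoid. In particular, non-smooth zonoids whose polars are zonoids exist in every dimension. In contrast, an infinite-dimensional Banach space which embeds isometrically in $L_1$ together with its dual is uniformly convex and uniformly smooth.

## Introduction

A *zonoid* is a Hausdorff limit of finite sums of segments. Let $K\subset\mathbb R^n$ be an origin-symmetric convex body. Its polar $K^\circ$ is a zonoid exactly when $K$ is the unit ball of a subspace of $L_1$. Thus $K$ and $K^\circ$ are both zonoids exactly when the normed space with unit ball $K$ and its dual both embed isometrically in $L_1$; see [2, 10]. A closed convex set $C$ is a *summand* of $K$ if $K=B+C$ for some closed convex set $B$. All spaces below are real.

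By a theorem of Grothendieck, a Banach space which embeds isometrically in $L_1$ together with its dual is within Banach–Mazur distance $K_G<2$ of a Hilbert space [7, Corollary 2.7]. Bolker [2] conjectured that in finite dimensions $n\geq3$ such a space is Euclidean, and Schneider [9] found smooth counterexamples. Recently Ryabogin and Zvavitch [8] proved that the polar of the Gaussian zonoid is a zonoid. This gave examples whose distance from the Euclidean ball does not tend to $1$, and also an infinite-dimensional example. Their bodies have neither facets nor vertices.

The boundary structure was studied by Lonke [5]. He proved that if $n\ge3$ and $K^\circ$ is a zonoid, then $K$ has no centrally symmetric summand $C$ with $1\le\dim C\le n-2$. He also showed that the polar of the barrel $B_2^n+B_2^{n-1}$ is a zonoid for $n=3,4$, and noted that this fails for $n\ge6$. He left open whether non-smooth zonoids whose polars are zonoids exist in every dimension. Alfonseca [1] obtained related obstructions for intersection bodies. As far as we know, no non-smooth example has been found for any $n\ge5$, and the summands of dimension $n-1$ have not been determined for any $n\geq 3$.

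Our main result replaces Lonke's necessary condition by a necessary and sufficient one.

**Theorem 1.** *Let $n\ge3$, and let $C\subset\mathbb R^n$ be a compact convex set with $1\le\dim C\le n-1$. The following are equivalent.*

(a) *$C$ is a summand of an origin-symmetric convex body whose polar is a zonoid.*

(b) *$C$ is a summand of an $n$-dimensional zonoid whose polar is a zonoid.*

(c) *$C$ is a summand of an $(n-1)$-dimensional Euclidean ball.*

A summand of an $(n-1)$-dimensional ball is either a point or a strictly convex set of dimension $n-1$. So Theorem 1 contains Lonke's theorem. It also excludes many sets of dimension $n-1$, for instance all polytopes and the unit balls of $\ell_p^{n-1}$ with $p>2$.

The implication (b)⇒(a) is trivial. The implication (a)⇒(c) comes from an inclusion whose constant does not depend on the dimension.

**Theorem 2.** *Let $K$ be the unit ball of a closed subspace $X$ of an $L_1$-space, with $\dim X\ge2$. Let $C$ be a summand of $K$ contained in a closed linear hyperplane $H\subset X$. Then*
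$$\frac{a+b}2+\frac{\|a-b\|^2}{272}\,(K\cap H)\subset C\qquad\text{for all }a,b\in C.$$
*If $\dim X=n$, the diameter of $C$ in the norm of $X$ is at most $17(n-1)^{-1/4}$. If $X$ is infinite-dimensional, $C$ is a point.*

The implication (c)⇒(b) requires an answer to Lonke's question.

**Theorem 3.** *For every $n\ge3$ there is a zonoid $Z\subset\mathbb R^n$ whose polar is a zonoid having an $(n-1)$-dimensional Euclidean ball as a facet and as a summand. In particular, $Z$ is not smooth.*

Every face of a zonoid is a summand of it [2, Theorem 3.2]. This gives the following consequence.

**Corollary.** *Let $n\ge3$, and let $K$ be an $n$-dimensional zonoid whose polar is a zonoid. Every proper face of $K$ is a summand of an $(n-1)$-dimensional Euclidean ball, and has diameter at most $17(n-1)^{-1/4}$ in the norm of $K$. Facets do occur for every $n$.*

A stable form of this argument shows that facets and vertices disappear in infinite dimensions, in a uniform way.

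**Theorem 4.** *Suppose that a Banach space $X$ and its dual embed isometrically in $L_1$-spaces. Let $0<\varepsilon\le1$ and $k=\lceil3\cdot10^5\varepsilon^{-4}\rceil$, and assume $\dim X>k$. Then, for $x,e\in X$,*
$$\|x\pm e\|\le1,\quad\|e\|=\varepsilon\quad\Longrightarrow\quad\|x\|\le1-2^{-k-1}.$$
*In particular, if $X$ is infinite-dimensional, it is uniformly convex and uniformly smooth in its given norm, with moduli independent of $X$.*

The restrictions are proved in §1. The examples are constructed in §2, which is independent of §1.

## §1. Proofs of the restrictions

Throughout this section $X$ is a closed subspace of $L_1(\nu)$ with unit ball $K$. For a bounded set $A\subset X$ and $\phi\in X^*$ we write $h_A(\phi)=\sup_A\phi$. We use the identity
$$\int\max(|x|,|y|)\,d\nu=\frac{\|x+y\|+\|x-y\|}2.\tag{1.1}$$

Lonke's proof rests on the fact that a connected symmetric subset of $\partial K$ meets every hyperplane through the origin. We make this idea quantitative by using a polygonal path with few edges. The path is lifted from a plane.

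**Lemma 1.1.** *For every two-dimensional normed space and every integer $M\ge2$, there are unit vectors $p_0,\dots,p_M$ with $p_M=-p_0$ and*
$$\sum_{i=1}^M\bigl(2-\|p_{i-1}+p_i\|\bigr)\le\frac8M.$$

*Proof.* By Gołąb's theorem, the unit circle of a normed plane has length at most $8$ in its own norm (see [6]). Let $p_0,\dots,p_M$ divide a half of the circle into arcs of equal length, so that $\|p_i-p_{i-1}\|\le4/M$. Choose unit functionals $\phi_i$ with $\phi_i(p_i)=1$ and $\phi_M=-\phi_0$. The normals of a convex curve turn monotonically, so the $\phi_i$ lie in order on a half of the dual unit circle. Hence $\sum\|\phi_i-\phi_{i-1}\|\le4$. Now
$$2\|p_{i-1}+p_i\|\ge(\phi_{i-1}+\phi_i)(p_{i-1}+p_i)=4-(\phi_i-\phi_{i-1})(p_i-p_{i-1})\ge4-\frac4M\|\phi_i-\phi_{i-1}\|.$$
Summing over $i$ proves the lemma. ∎

**Proposition 1.2.** *Let $e\in X$ with $0<\|e\|\le1$, and put $K_e=\{x\in X:\|x\pm e\|\le1\}$. Every two-dimensional subspace $E\subset X^*$ contains a unit functional $\phi$ such that*
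$$h_{K_e}(\phi)\le1-\frac{\|e\|^2}{68}.$$

*Proof.* Put $\varepsilon=\|e\|$ and suppose the assertion fails. The set $K_e$ is convex and symmetric. By compactness, there is $0<\delta<\varepsilon^2/68$ such that the minimum of $h_{K_e}$ on the unit circle of $E$ exceeds $1-\delta$.

Define the contraction $Q:X\to E^*$ by $(Qx)(\phi)=\phi(x)$. The closure of the planar convex set $Q(K_e)$ contains a centred ball of radius larger than $1-\delta$. So $Q(K_e)$ itself contains the closed ball of radius $1-\delta$.

Let $M=\lceil16/\varepsilon\rceil\le17/\varepsilon$, and take $p_0,\dots,p_M\in E^*$ from Lemma 1.1. Choose $x_i\in K_e$ with $Qx_i=(1-\delta)p_i$ and $x_M=-x_0$. Consider the nonnegative functions
$$g_i=\max(|x_{i-1}|,|e|)+\max(|x_i|,|e|)-|x_{i-1}+x_i|,\qquad1\le i\le M.$$
Where $x_{i-1}x_i\le0$ we have $|x_{i-1}+x_i|\le\max(|x_{i-1}|,|x_i|)$, and therefore $g_i\ge|e|$. Since $x_M=-x_0$, at almost every point this happens for at least one $i$. Thus $\sum g_i\ge|e|$ almost everywhere. Integrating and using (1.1), we get
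$$\varepsilon\le\sum_{i=1}^M\bigl(2-\|x_{i-1}+x_i\|\bigr)\le\sum_{i=1}^M\bigl(2-(1-\delta)\|p_{i-1}+p_i\|\bigr)\le\frac8M+2M\delta<\varepsilon.$$
This is a contradiction. ∎

Now let $K=B+C$, with no assumption on the dimension of $C$. Given distinct $a,b\in C$, put $m=(a+b)/2$ and $e=(a-b)/2$. Then $B+m\subset K_e$, and $h_B(\phi)+h_C(\phi)=1$ for every unit functional $\phi$. By the proposition and the symmetry of $K_e$, every two-dimensional subspace of $X^*$ contains a unit functional $\phi$ such that, for both signs,
$$h_{C-m}(\pm\phi)\ge\frac{\|a-b\|^2}{272}.\tag{1.2}$$

The dependence on the dimension enters through the next lemma.

**Lemma 1.3.** *Let $x,y_1,\dots,y_k\in L_1(\nu)$, and write $y_\sigma=\sum\sigma_iy_i$ for $\sigma\in\{-1,1\}^k$. If $\|x+y_\sigma\|\le\|x\|+\theta$ for all $\sigma$, then $\sum\|y_i\|\le\|x\|+2^k\theta$.*

*Proof.* Pointwise,
$$\sum_i|y_i|=\max_\sigma|y_\sigma|\le|x|+\sum_\sigma\bigl(\max(|x|,|y_\sigma|)-|x|\bigr).$$
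Integrate and apply (1.1). ∎

**Proof of Theorem 2.** Fix distinct $a,b\in C$, and put $m=(a+b)/2$ and $r=\|a-b\|^2/272$. Let $\psi\in H^*$ have norm one. The functionals on $X$ whose restrictions to $H$ are multiples of $\psi$ form a two-dimensional space. Take $\phi$ in this space as in (1.2). After a change of sign, $\phi|_H=\lambda\psi$ with $0\le\lambda\le1$. Since $0\in C-m\subset H$,
$$h_{C-m}(\psi)\ge\lambda h_{C-m}(\psi)=h_{C-m}(\phi)\ge r.$$
By the Hahn–Banach theorem, $m+r(K\cap H)\subset C$. This is the asserted inclusion.

Let $u\in X^*$ be a unit functional with kernel $H$. Then $h_{B+m}(u)=1$, so for every $\theta>0$ there is $x\in B+m$ with $\|x\|\ge1-\theta$. The inclusion gives $\|x+y\|\le1\le\|x\|+\theta$ for all $y\in r(K\cap H)$. Apply Lemma 1.3, let $\theta\to0$, and rescale. We obtain
$$\sum_i\|y_i\|\le\frac1r\max_\sigma\|y_\sigma\|\qquad\text{for all }y_1,\dots,y_k\in H.$$
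In other words, the identity of every subspace of $H$ has $1$-summing norm at most $1/r$. The $1$-summing norm dominates the $2$-summing norm, which equals $\sqrt d$ for the identity of any $d$-dimensional normed space [4]. Hence
$$r\le d^{-1/2}\qquad\text{for every positive integer }d\le\dim H.\tag{1.3}$$
Since $\sqrt{272}<17$, both remaining assertions follow. ∎

**Proof of (a)⇒(c) in Theorem 1.** The remaining step is a standard one in the theory of strongly convex sets, and we include it for completeness. Translate $C$ into a linear hyperplane $H$, and let $D$ be the Euclidean unit ball of $H$. By Theorem 2 and the equivalence of norms, there is $\kappa>0$ such that
$$\frac{a+b}2+\kappa|a-b|^2D\subset C\qquad(a,b\in C),$$
where $|\cdot|$ is the Euclidean norm.

Let $v,w\in H$ be unit vectors, and let $a$ and $b$ maximize $\langle v,\cdot\rangle$ and $\langle w,\cdot\rangle$ on $C$. The inclusion gives
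$$\langle v,a-b\rangle\ge2\kappa|a-b|^2,\qquad\langle w,b-a\rangle\ge2\kappa|a-b|^2.$$
Adding these, we find $|a-b|\le\rho|v-w|$, where $\rho=1/(4\kappa)$. So the maximizer $a(v)$ is unique, hence equals $\nabla h_C(v)$, and it is $\rho$-Lipschitz on the unit sphere of $H$.

Let $v(\theta)$ be a great circle in $H$ parametrized by arc length, and put $g(\theta)=h_C(v(\theta))$. Then $g'=\langle a\circ v,v'\rangle$ is Lipschitz, and almost everywhere
$$g''+g=\langle(a\circ v)',v'\rangle\le\rho.$$
Thus $(\rho-g)''+(\rho-g)\ge0$. This says that the homogeneous function $\rho|\cdot|-h_C$ is convex on every two-dimensional subspace of $H$, and hence on $H$. It is therefore the support function of a compact convex set $C'$, and $C+C'=\rho D$. ∎

**Proof of Theorem 4.** By Grothendieck's theorem, $X$ carries a Hilbert norm $\|\cdot\|_0$ with $\frac12\|y\|_0\le\|y\|\le\|y\|_0$. In particular $X$ is reflexive. Let $J:X^*\to L_1(\mu)$ be an isometric embedding, with the measure space chosen so that $L_1(\mu)^*=L_\infty(\mu)$. Then $J^*$ maps the unit ball of $L_\infty(\mu)$ onto $K$.

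Write $x\pm e=J^*(f\pm g)$ with $|f\pm g|\le1$, that is, $|f|+|g|\le1$. Put
$$B=J^*\{q:|q|\le1-|g|\},\qquad C=J^*\{q:|q|\le|g|\}.$$
These sets are convex, symmetric and weakly compact. Moreover $K=B+C$, $x\in B$ and $\pm e\in C$.

Let $\delta=1-\|x\|$ and $r=\varepsilon^2/136$. Suppose that $\delta<2^{-k-1}$; then $\delta<1/k<r$. Choose a unit functional $u$ with $u(x)=\|x\|$. Then $h_C(u)=1-h_B(u)\le\delta$. Put $H=\ker u$ and $\hat x=x/\|x\|$, and let $Py=y-u(y)\hat x$ be the corresponding projection onto $H$.

Let $\psi\in H^*$ have norm one. By (1.2) with $a=e$ and $b=-e$, some unit functional $\phi=\lambda_1\,\psi\circ P+\lambda_2u$ satisfies $h_C(\phi)\ge2r$. Here $|\lambda_1|=\|\phi|_H\|\le1$ and $|\lambda_2|=|\phi(\hat x)|\le1$. Therefore
$$h_{PC}(\psi)=h_C(\psi\circ P)\ge2r-\delta\ge r.$$
Since $PC$ is closed and convex, it contains $r(K\cap H)$. So each $y\in r(K\cap H)$ has the form $c-u(c)\hat x$ with $c\in C$, and
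$$\|x+y\|\le\|x+c\|+\delta\le1+\delta=\|x\|+2\delta.$$

Choose $y_1,\dots,y_k\in H$, orthogonal for the Hilbert norm, with $\|y_i\|_0=r/\sqrt k$. All the sums $y_\sigma$ lie in $r(K\cap H)$. Since $kr^2\ge16$, Lemma 1.3 gives
$$2\le\frac{r\sqrt k}2\le\sum_i\|y_i\|\le1+2^{k+1}\delta<2,$$
a contradiction.

If $X$ is infinite-dimensional, the estimate holds for every $\varepsilon$, so $X$ is uniformly convex. The same applies to $X^*$, so $X$ is also uniformly smooth. ∎

## §2. The latitude zonoid

The example is the zonoid generated by the uniform measure on a sphere of latitude. To show that its polar is a zonoid, we follow the scheme of Ryabogin and Zvavitch [8, §§3–4]. They parametrize the profile of the polar of the Gaussian zonoid and show that its second derivative is a mixture of Gaussians. The new step here is the Claim below, which establishes this property for a generating measure with a gap in its support. That gap produces the facet.

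Let $n\ge4$, and write points of $\mathbb R^n$ as $(y,t)\in\mathbb R^{n-1}\times\mathbb R$. Put
$$\alpha=\frac{n-2}2\ge1,\qquad R(s)=(1-s^2)^\alpha,\qquad T(s)=2\alpha\int_0^s(1-v^2)^{\alpha-1}dv,\qquad\tau=T(1).$$
Let $\sigma$ be the uniform probability measure on $S^{n-2}$. Define the zonoid $Z$ by
$$h_Z(y,t)=\tau\int_{S^{n-2}}|\langle y,\theta\rangle+t|\,d\sigma(\theta)=\alpha\int_{-1}^1\bigl||y|v+t\bigr|(1-v^2)^{\alpha-1}dv,\tag{2.1}$$
and let $K=Z^\circ$. We have $h_Z(y,t)\ge\tau|t|$, with equality exactly when $|y|\le|t|$. Consequently $K$ has the facet $\{t=1/\tau,\ |y|\le1/\tau\}$, and $Z$ has a vertex at $(0,\tau)$.

We now compute $h_K$. For a unit vector $\theta$ and $|s|<1$, integration in (2.1) gives $h_Z(\theta,s)=R(s)+sT(s)$, with $s$-derivative $T(s)$. Hence
$$\nabla h_Z(\theta,s)=(R(s)\theta,T(s)).$$
This point lies on $\partial Z$, where $h_K=1$.

Introduce the variable $z=T(s)/R(s)$. Since $dz/ds=2\alpha(1+sz)/(1-s^2)>0$, this is an odd analytic diffeomorphism of $(-1,1)$ onto $\mathbb R$. Its inverse $s=s(z)$ satisfies
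$$s'=\frac{1-s^2}{2\alpha(1+sz)},\qquad s(0)=0,\qquad zR(s)=T(s).\tag{2.2}$$
By homogeneity, for $y\ne0$,
$$h_K(y,t)=|y|\,F(t/|y|),\qquad\text{where }F(z)=(1-s(z)^2)^{-\alpha}.\tag{2.3}$$
Differentiating with the help of (2.2) gives
$$F'=\frac s{R+sT},\qquad F-zF'=\frac1{R+sT},\qquad F''=\frac{(1-s^2)^{1-\alpha}}{2\alpha(1+sz)^3}.\tag{2.4}$$

Recall that a smooth function $f$ on $(0,\infty)$ is *completely monotone* if $(-1)^jf^{(j)}\ge0$ for all $j\geq 0$. We use three classical facts; see [3, Chapter II] and [11, Chapters 1, 3 and 6].

* Let $g$ be holomorphic with $\operatorname{Im}g\ge0$ in the upper half-plane, and suppose it extends holomorphically across $(0,\infty)$ with real values there. By the Nevanlinna representation, $g'(x)=c+\int_{[0,\infty)}(x+\lambda)^{-2}d\omega(\lambda)$ with $c\ge0$ and $\omega\ge0$. In particular $g'$ is completely monotone.
* If $g\ge0$ and $g'$ is completely monotone, then $e^{-g}$ is completely monotone.
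* A completely monotone function is the Laplace transform of a positive measure on $[0,\infty)$ (Bernstein's theorem).

**Claim.** *The function $x\mapsto F''(\sqrt x)$ is completely monotone.*

*Proof.* We continue $s(z)$ to the first quadrant and control its argument there. All arguments, logarithms and powers are principal. The functions $R$ and $T$ are holomorphic on $\Omega=\mathbb C\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr)$.

For $0<s<1$, the substitution $1-v^2=\lambda(1-s^2)$ gives
$$\tau-T(s)=\alpha R(s)\int_0^1\lambda^{\alpha-1}(1-\lambda+\lambda s^2)^{-1/2}\,d\lambda.\tag{2.5}$$
By analytic continuation, (2.5) holds for all $s\in\Omega$ with $\operatorname{Re}s>0$. Also, near $z=0$, equation (2.2) gives
$$s(z)=\frac z{2\alpha}\Bigl(1-\frac{1+2\alpha}{12\alpha^2}z^2+O(z^4)\Bigr).\tag{2.6}$$

Fix $0<\varphi<\pi/2$, and let $z=re^{i\varphi}$. Along this ray write
$$m=sz,\qquad\beta=-\alpha\arg(1-s^2),\qquad\gamma=\arg(1+m).$$

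*Step 1. The function $s$ continues analytically along the whole ray, and for all $r>0$,*
$$0<\arg s<\varphi,\qquad0<\beta<\varphi.\tag{2.7}$$

By (2.6), this holds for small $r$. Note that $\beta>0$ whenever $s$ is in the open first quadrant. Let $(0,r_*)$ be the largest interval on which the continuation exists and (2.7) holds, and suppose $r_*<\infty$.

The identities (2.2) persist on this interval. Since $\varphi<\arg m<2\varphi<\pi$, both $|1+m|$ and $|1+1/m|$ are bounded below by a positive constant. From (2.2),
$$r\frac d{dr}\bigl(-\alpha\log(1-s^2)\bigr)=\frac m{1+m}.\tag{2.8}$$
So $\log(1-s^2)$ stays bounded as $r\to r_*$. Hence $s$ stays bounded, and by (2.2) so does $s'$. Thus $s$ has a limit $s_*$ at $z_*=r_*e^{i\varphi}$, with $s_*^2\ne1$ and $1+s_*z_*\ne0$. The local existence and uniqueness theorem for (2.2) continues $s$ holomorphically past $z_*$.

We have $|\arg(1-s_*^2)|\le\varphi/\alpha<\pi/2$, so $s_*\in\Omega$ and $z_*R(s_*)=T(s_*)$. In particular $s_*\ne0$. By the maximality of $r_*$, one of the following cases occurs.

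(i) $\arg s_*=0$. Then $0<s_*<1$, and at $r_*$,
$$\frac d{dr}\operatorname{Im}s=\frac{1-s_*^2}{2\alpha}\operatorname{Im}\frac1{e^{-i\varphi}+r_*s_*}>0.$$
This is impossible, since $\operatorname{Im}s$ is positive before $r_*$ and zero at $r_*$.

(ii) $\arg s_*=\varphi$. Then $z_*/s_*>0$, and we may write $s_*^2=pe^{2i\varphi}$ and $s_*z_*=qe^{2i\varphi}$ with $p,q>0$. At $r_*$,
$$r\frac d{dr}\arg s=\frac{z_*}{2\alpha s_*}\operatorname{Im}\frac{1-pe^{2i\varphi}}{1+qe^{2i\varphi}}=-\frac{z_*}{2\alpha s_*}\cdot\frac{(p+q)\sin2\varphi}{|1+qe^{2i\varphi}|^2}<0.$$
This is impossible, since $\arg s<\varphi$ before $r_*$.

(iii) $0<\arg s_*<\varphi$ and $\beta(r_*)=\varphi$. Then $\arg R(s_*)=-\varphi$, so $T(s_*)=z_*R(s_*)$ is real. On the other hand $\operatorname{Im}s_*^2>0$, so the integral in (2.5) has argument in $(-\pi/2,0)$. The right-hand side of (2.5) then has argument in $(-\pi,0)$, and is not real.

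Each case leads to a contradiction, so $r_*=\infty$.

*Step 2. For all $r>0$ we have $\beta<2\gamma$.*

By (2.6), $2\gamma-\beta=\frac3{4\alpha}r^2\sin2\varphi+O(r^4)$, which is positive for small $r$. By (2.2) and (2.8),
$$r\frac d{dr}(2\gamma-\beta)=\operatorname{Im}\frac m{1+m}+\frac1\alpha\operatorname{Im}\frac{z^2(1-s^2)}{(1+m)^2}.$$
The first term is positive because $\operatorname{Im}m>0$. At a zero of $2\gamma-\beta$, the fraction in the second term has argument $2\varphi-\beta/\alpha-\beta$. This lies in $(0,\pi)$, by (2.7) and $\alpha\ge1$. So the derivative of $2\gamma-\beta$ is positive at any zero $r>0$, and there can be no first zero.

*Step 3. Conclusion.*

Continuing a germ at $0$ along rays gives a single-valued holomorphic function on an open star-shaped domain, its Mittag-Leffler star. For $s$, this domain contains the positive real axis and, by Step 1, the open first quadrant. Put
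$$L(z)=(\alpha-1)\log(1-s^2)+3\log(1+sz).$$
By (2.7), $L$ is holomorphic in the open first quadrant. It is also holomorphic near the positive real axis and real on it, and $L(0)=0$. In the quadrant $\gamma>0$, so Step 2 gives
$$\operatorname{Im}L=3\gamma-(1-1/\alpha)\beta>0.$$
The first classical fact therefore applies to $g(x)=L(\sqrt x)$. Hence $g'$ is completely monotone, and $g\ge0$ because $g(0+)=0$. By (2.4), $F''(\sqrt x)=e^{-g(x)}/(2\alpha)$, and the second fact completes the proof. ∎

**Proof of Theorem 3.** Let $n\ge4$. It remains to show that $K$ is a zonoid with a ball as a summand. This follows from the Claim by the criterion in [8, §4.1], whose short argument we recall.

By Bernstein's theorem, $F''(v)=\int e^{-\lambda v^2}d\eta(\lambda)$ for a positive measure $\eta$ on $[0,\infty)$. By (2.4), the function $F-zF'$ equals $1$ at $0$ and tends to $1/\tau$ at infinity. Hence
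$$\int_0^\infty vF''(v)\,dv=1-\frac1\tau.$$
In particular $\eta(\{0\})=0$. Moreover,
$$F(z)=\frac1\tau+\frac12\int_{\mathbb R}|z+v|\,F''(v)\,dv,$$
because both sides are even, have the same second derivative, and agree at $0$.

Let $G$ be a standard Gaussian vector in $\mathbb R^{n-1}$. Then (2.3) becomes
$$h_K(y,t)=\frac{|y|}\tau+\int_{(0,\infty)}\sqrt{\frac\pi{4\lambda}}\;\mathbb E\Bigl|t+\frac{\langle y,G\rangle}{\sqrt{2\lambda}}\Bigr|\,d\eta(\lambda).\tag{2.9}$$
This holds first for $y\neq0$. The integral is then a finite seminorm on $\mathbb R^n$, so the formula extends to $y=0$ by continuity. The integral is a positive mixture of absolute values of linear functionals, and hence is the support function of a zonoid $B$. Therefore $K=\tau^{-1}B_2^{n-1}+B$ is a zonoid.

For $n=3$ we argue as in [5]. Intersect the four-dimensional bodies $Z$ and $K$ with a hyperplane containing their axis. By rotational symmetry these sections are also orthogonal projections. They are thus mutually polar zonoids, and the second has a disc as a facet and as a summand. ∎

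**Proof of (c)⇒(b) in Theorem 1.** Rotations and dilations preserve the class of zonoids whose polars are zonoids. By Theorem 3, every $(n-1)$-dimensional Euclidean ball is therefore a summand of a member of this class. The same is then true of every summand of such a ball. ∎

**Remarks**

**1.** For $n=4$ one finds $F(z)=\frac12(1+\sqrt{1+z^2})$, so $K=\frac12(B_2^4+B_2^3)$ is Lonke's barrel. At the other end, restrict $y$ to a fixed $\mathbb R^d$, replace it by $\sqrt{n-1}\,y$, and let $n\to\infty$. Then $\tau^{-1}h_Z$ tends to $\mathbb E|t+\langle y,G\rangle|$. Since limits of zonoids are zonoids, this recovers the theorem of [8] that the polar of the Gaussian zonoid is a zonoid.

**2.** The exponent $2$ in Theorem 2 cannot be lowered for any $n\ge3$, as short chords of the summand $\tau^{-1}B_2^{n-1}$ show. The proof of (1.3) also shows that a summand $C\subset H$ can contain a translate of $r(K\cap H)$ only if $r\le(n-1)^{-1/2}$. This order is sharp. In our example $K\cap H=B_2^{n-1}$, and
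$$\frac1\tau=\frac{\Gamma((n-1)/2)}{\sqrt\pi\,\Gamma(n/2)}\sim\sqrt{\frac2{\pi n}}.$$
The largest possible *diameter* of a facet in the Corollary lies between constant multiples of $n^{-1/2}$ and $n^{-1/4}$. We have not determined its order.

**3.** Theorem 4 cannot hold with a modulus of power type. The polars of the Gaussian zonoids have a meridian section independent of the dimension. At distance $\varepsilon$ from the axis, this meridian is within $e^{-c/\varepsilon^2}$ of its tangent at the pole, for an absolute constant $c>0$ and small $\varepsilon$ [8, §3.3].
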